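\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{eg}{Example}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ra}{\mathsf{R}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{A Converse for Quantum State Exchange with an Application to the Uncommon Information of Random States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In quantum state exchange, two parties swap their shares of many copies of a mixed state while preserving its correlations with a reference. Classical communication is free. The least rate at which entanglement must be consumed is the \emph{uncommon information}, introduced by Oppenheim and Winter in 2005. It is at most the joint entropy $S(AB)$, and its value has been known only for states with special structure.

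The uncommon information of a random state on $\mathbb{C}^d\otimes\mathbb{C}^d$, of any rank, is determined here up to an absolute additive constant: with high probability it is $S(AB)-O(1)$. This follows from a new single-letter strong converse, valid for every state, in terms of the operator norm of the partial transpose.

It is also shown that the entropic lower bounds of Oppenheim and Winter are not tight, even after regularization. For a random state of low rank they recover at most one half and two thirds of the true rate, to leading order. The proof bounds how well the reference can be split into one part correlated with each party.
\end{abstract}

\section{Introduction}

How much must two parties communicate in order to trade what they know? If they hold correlated classical sources $X$ and $Y$, the Slepian--Wolf theorem~\cite{SW} gives the answer $H(X|Y)+H(Y|X)$. Oppenheim and Winter~\cite{OW} posed the quantum version. Alice and Bob hold the parts $A$ and $B$ of many copies of a pure state $\psi_{ABR}$. At the end Alice must hold $B$ and Bob must hold $A$, with the reference $R$ untouched. They may use local operations and classical communication (LOCC), and they pay for the net entanglement they consume. The optimal rate is called the \emph{uncommon information}, and we denote it by $\Upsilon(A;B)$.

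One protocol is always available. Alice transfers $A$ to Bob by state merging~\cite{HOW}, at cost $S(A|B)$, and Bob then teleports $B$, at cost $S(B)$. Hence
\begin{equation}\label{eq:upper}
\Upsilon(A;B)\le S(AB).
\end{equation}
This can be very wasteful. A state supported on the symmetric subspace needs no exchange at all, however large its entropy. The problem is to tell when savings are possible.

Two lower bounds go back to~\cite{OW}. In the first, the reference is divided between the parties, and one tracks the entanglement across the resulting cut. The second is the sum of the one-way distillable entanglements between the reference and each party. Later work treats side information~\cite{LTYAL} and the one-shot setting~\cite{LYAL}, improves the bounds using common subspaces and assistance from the reference~\cite{LBYL}, and estimates them numerically~\cite{JLSSJ}. To our knowledge, the rate has been found only for states with special structure, and it has remained open whether the entropic lower bounds, once regularized, give the true rate.

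We determine the rate for typical states, and we answer the second question in the negative. In Section~\ref{sec:converse} we show that every state satisfies
\[
\Upsilon(A;B)\ \ge\ -2\log\|\rho_{AB}^{\Gamma}\|-S(A)-S(B),
\]
where $\Gamma$ is the partial transpose and $\|\cdot\|$ is the operator norm. The bound needs no regularization. It holds however much entanglement is borrowed and returned, and below it the fidelity decays exponentially. For a Haar-random $\psi$ with $\dim A=\dim B=d$ and $\dim R=r$, it matches \eqref{eq:upper} up to an absolute constant (Theorem~\ref{thm:main}). So merging and then teleporting is essentially optimal for almost all such states.

To compare this with the bounds of~\cite{OW}, we must control all operations on arbitrarily many copies of the reference. In Section~\ref{sec:split} we show that both bounds are governed by one quantity, the \emph{split information}, and we bound that quantity by an additive expression. For random states with $\log r=o(\log d)$, the two bounds turn out to be at most $(\frac12+o(1))\log r+O(1)$ and $(\frac23+o(1))\log r+O(1)$, while $\Upsilon(A;B)=\log r-O(1)$ (Theorem~\ref{thm:gap}). We do not obtain a formula for $\Upsilon$ that is valid for every state.

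Several of our tools have precedents. The converse is in the spirit of Rains's fidelity bound for distillation~\cite{Rains} and of norm-based lower bounds in communication complexity~\cite{LS}. The bound on the split information uses the realignment of a matrix~\cite{CW,Rudolph}; related replica inequalities bound R\'enyi entanglements of purification in~\cite{AFLR}. The random matrix estimates we need are essentially known, from~\cite{Aubrun,Montanaro} for the partial transpose and from the theory of quantum expanders~\cite{Hastings,Pisier} for the realignment. We include a short proof covering the ranges used here.

\paragraph*{Outline} Section~\ref{sec:defs} defines the problem and recalls the known lower bounds. Section~\ref{sec:converse} proves the new converse, and Section~\ref{sec:split} studies the split information. These two sections can be read independently. Section~\ref{sec:random} applies both to random states.

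\section{State Exchange and Uncommon Information}\label{sec:defs}

\subsection{Definitions}

All systems are finite dimensional, and logarithms are to base 2. We write $S(\cdot)$ for von Neumann entropy, $I(\cdot\,;\cdot)$ for mutual information, and $\|\cdot\|_p$ for the Schatten $p$-norm. We let $\Phi_K=K^{-1/2}\sum_{j=1}^K\ket{j}\ket{j}$.

For an operator $X$ on $A\otimes B$ with entries $X_{ab,a'b'}$, the \emph{partial transpose} $X^\Gamma$ and the \emph{realignment} $X^\ra$ are the matrices
\[
(X^\Gamma)_{ab',a'b}=X_{ab,a'b'},\qquad (X^\ra)_{aa',bb'}=X_{ab,a'b'}.
\]
Both maps only permute entries, so they preserve the Hilbert--Schmidt inner product. Both also respect tensor products of bipartite operators. Hence $\|X^\Gamma\|$ and $\|X^\ra\|_p$ are multiplicative under tensor powers.

Throughout, $\psi=\sum_{a,b,i}\psi_{abi}\ket{a}\ket{b}\ket{i}$ is a unit vector on $ABR$, and $\rho$ is its marginal on $AB$. The exchanged state is $\psi_{\rm ex}=\sum_{a,b,i}\psi_{abi}\ket{b}\ket{a}\ket{i}$. In both vectors the first factor is Alice's and the second is Bob's.

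\begin{definition}
An $(n,K,L)$ \emph{exchange protocol} is an LOCC channel between Alice and Bob, applied to $\psi^{\otimes n}\otimes\Phi_K$ and acting trivially on $R^n$. Its output $\omega$ lives on the space of $\psi_{\rm ex}^{\otimes n}\otimes\Phi_L$. Its \emph{rate} is $\frac1n\log(K/L)$, and its \emph{fidelity} is
\[
F=\bra{\psi_{\rm ex}^{\otimes n}\otimes\Phi_L}\,\omega\,\ket{\psi_{\rm ex}^{\otimes n}\otimes\Phi_L}.
\]
The \emph{uncommon information} $\Upsilon(A;B)$ is the infimum of the limiting rates of sequences of protocols with $n\to\infty$ and $F\to1$.
\end{definition}

No restriction is placed on the number of rounds or on the size of $K$. The only property of LOCC that we use is that such a channel is \emph{separable}: it has Kraus operators $M_k\otimes N_k$, with $M_k$ acting on Alice's side and $N_k$ on Bob's.

\subsection{The Entropic Lower Bounds}

A \emph{splitting} of $\psi^{\otimes n}$ is a pure state on $A^nB^nTT'$ obtained by applying an isometry $R^n\to TT'$. Every channel on $R^n$ arises by discarding $T'$ from a splitting. The first bound of~\cite{OW}, in regularized form, is
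\[
\Lambda_1=\sup_n\frac1n\sup_{\text{splittings}}\big[S(B^nT)-S(A^nT)\big].
\]
For the second, let $X$ range over the outcomes of measurements on $R^n$, and put
\[
D_A=\sup_n\frac1n\sup_X\big[S(A^nX)-S(B^nX)\big].
\]
By~\cite{DW}, $D_A$ is the entanglement distillable between $R$ and $A$ with one-way communication from $R$. Define $D_B$ by interchanging $A$ and $B$. The second bound is
\[
\Lambda_2=D_A+D_B.
\]
Our proofs use only these formulas, and not the fact that $\Lambda_1$ and $\Lambda_2$ are at most $\Upsilon(A;B)$.

\section{A Lower Bound from the Partial Transpose}\label{sec:converse}

\subsection{The Bound}

\begin{theorem}\label{thm:converse}
For every state $\psi$,
\[
\Upsilon(A;B)\ \ge\ \Upsilon_\Gamma(\rho)\triangleq-2\log\|\rho^\Gamma\|-S(A)-S(B).
\]
Moreover, for every $E<\Upsilon_\Gamma(\rho)$ there is a $c>0$ such that, for all large $n$, every $(n,K,L)$ protocol of rate at most $E$ has fidelity at most $2^{-cn}$.
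\end{theorem}

We derive this from a one-shot inequality.

\begin{lemma}\label{lem:oneshot}
Let $P$ and $Q$ be projectors on $A$ and $B$. The fidelity of every $(1,K,L)$ protocol satisfies
\[
\sqrt F\ \le\ \|(\id-P\otimes Q)\psi\|+\|\rho^\Gamma\|\sqrt{\frac KL\,\Tr P\,\Tr Q}.
\]
\end{lemma}

\begin{IEEEproof}
First we consider single operators. Let $M:A\to B$ and $N:B\to A$ be linear maps. Then
\[
\bra{\psi_{\rm ex}}M\otimes N\ket{\psi}
=\sum_{a,b,a',b',i}\overline{\psi_{a'b'i}}\,M_{b'a}N_{a'b}\,\psi_{abi}
=\sum_{a,b,a',b'}M_{b'a}\,(\rho^\Gamma)_{ab',a'b}\,N_{a'b}.
\]
The right side is the bilinear form of $\rho^\Gamma$, evaluated on the lists of entries of $M$ and $N$. Therefore
\begin{equation}\label{eq:bilinear}
|\bra{\psi_{\rm ex}}M\otimes N\ket{\psi}|\le\|\rho^\Gamma\|\,\|M\|_2\|N\|_2 .
\end{equation}

Now let $M_k\otimes N_k$ be the Kraus operators of the protocol. For a vector $v$ on $ABR$, put
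\[
\alpha_k(v)=\bra{\psi_{\rm ex}\otimes\Phi_L}M_k\otimes N_k\ket{v\otimes\Phi_K},\qquad
\nu(v)=\Big(\sum_k|\alpha_k(v)|^2\Big)^{1/2}.
\]
Then $\nu$ is a seminorm and $\nu(\psi)=\sqrt F$. Since the protocol preserves trace, $\nu(v)\le\|v\|$. So it suffices to bound $\nu((P\otimes Q)\psi)$.

Let $\widetilde M_k=M_k(P\otimes\id_K)$ and $\widetilde N_k=N_k(Q\otimes\id_K)$. Expand them along the entanglement registers as
\[
\widetilde M_k=\sum_{l,j}M_k^{lj}\otimes\ket{l}\bra{j},\qquad
\widetilde N_k=\sum_{l,j}N_k^{lj}\otimes\ket{l}\bra{j},
\]
where $1\le l\le L$ and $1\le j\le K$. Then
\[
\alpha_k((P\otimes Q)\psi)=\frac1{\sqrt{KL}}\sum_{l,j}\bra{\psi_{\rm ex}}M_k^{lj}\otimes N_k^{lj}\ket{\psi}.
\]
By \eqref{eq:bilinear} and the Cauchy--Schwarz inequality, this has modulus at most $\|\rho^\Gamma\|\,\|\widetilde M_k\|_2\|\widetilde N_k\|_2/\sqrt{KL}$. Finally, $\sum_kM_k^\dagger M_k\otimes N_k^\dagger N_k=\id$ gives
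\[
\sum_k\|\widetilde M_k\|_2^2\,\|\widetilde N_k\|_2^2=K^2\,\Tr P\,\Tr Q.
\]
Hence $\nu((P\otimes Q)\psi)^2\le\|\rho^\Gamma\|^2(K/L)\Tr P\,\Tr Q$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Let $\epsilon=(\Upsilon_\Gamma(\rho)-E)/3$. Let $P$ and $Q$ be the $\epsilon$-typical projectors of $\rho_A^{\otimes n}$ and $\rho_B^{\otimes n}$. Their ranks are at most $2^{n(S(A)+\epsilon)}$ and $2^{n(S(B)+\epsilon)}$, and $\|(\id-P\otimes Q)\psi^{\otimes n}\|$ is exponentially small in $n$. Apply Lemma~\ref{lem:oneshot} to $\psi^{\otimes n}$. The square of the second term in the lemma is at most
\[
\|\rho^\Gamma\|^{2n}\,2^{n(E+S(A)+S(B)+2\epsilon)}=2^{-n\epsilon}.
\]
So the fidelity is exponentially small, and no such rate $E$ is achievable.
\end{IEEEproof}

\subsection{A Few Examples}

\begin{eg}
Let $\rho$ be diagonal, with $(X,Y)$ uniformly distributed on some set of pairs. Then $\|\rho^\Gamma\|=2^{-H(XY)}$. So $\Upsilon_\Gamma=H(X|Y)+H(Y|X)$, the classical value.
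\end{eg}

\begin{eg}\label{eg:triangle}
Let $A=A_1A_2$ and $B=B_1B_2$. Suppose $A_1B_1$ is in the state $\Phi_e$, while $A_2$ and $B_2$ are independent and maximally mixed, of dimensions $x$ and $y$. Then $\|\rho^\Gamma\|=1/(exy)$ and $\Upsilon_\Gamma=\log(xy)=S(AB)$. The bound is tight.
\end{eg}

\begin{eg}
Let $\rho$ be maximally mixed on the antisymmetric subspace of $\mathbb C^d\otimes\mathbb C^d$. Then $S(AB)=\log\binom d2$, but $\|\rho^\Gamma\|=1/d$ and $\Upsilon_\Gamma=0$. Again the bound is tight, since swapping changes $\psi$ only by a sign.
\end{eg}

\section{Splitting the Reference}\label{sec:split}

In Example~\ref{eg:triangle} the reference consists of two separate parts, one purifying $A_2$ and one purifying $B_2$. The following quantity measures how nearly such a division is possible in general.

\begin{definition}
The \emph{split information} of $\psi$ is
\[
J=\sup_n\frac1n\sup_{\text{splittings}}\big[I(A^n;T)+I(B^n;T')\big].
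\]
\end{definition}

Note that $J$ is symmetric in $A$ and $B$. By data processing, $J\le I(A;R)+I(B;R)=2S(AB)$, and Example~\ref{eg:triangle} attains this value.

\subsection{Connection to the Entropic Bounds}

\begin{prop}\label{prop:connection}
With $s=|S(A)-S(B)|$,
\[
\Lambda_1\le\tfrac12J,\qquad\Lambda_2\le\tfrac23(J+s).
\]
\end{prop}

\begin{IEEEproof}
We write the proof for $n=1$. For general $n$, replace $A,B,J,s$ by $A^n,B^n,nJ,ns$.

For any splitting,
\begin{align*}
S(BT)-S(AT)&\le S(B)-S(A)+I(A;T),\\
S(AT')-S(BT')&\le S(A)-S(B)+I(B;T').
\end{align*}
The two left sides are equal, because the state is pure. Adding the inequalities gives the first claim.

For the second claim, apply any isometry $R\to T_1T_2T_3$, and let
\[
q=I(A;T_1|T_2)-I(B;T_1|T_2).
\]
By purity,
\[
q=\big[S(AT_2)-S(BT_2)\big]+\big[S(AT_3)-S(BT_3)\big].
\]
In particular, $q$ is unchanged when $T_2$ and $T_3$ are interchanged. The definition of $q$ gives the first inequality below, this symmetry gives the second, and the last display gives the third:
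\[
q\le I(A;T_1T_2),\qquad q\le I(A;T_1T_3),\qquad q\le 2s+I(B;T_2)+I(B;T_3).
\]
Add the three, and apply the definition of $J$ to the splittings $(T_1T_2,T_3)$ and $(T_1T_3,T_2)$. We get
\begin{equation}\label{eq:threeway}
3q\le2J+2s.
\end{equation}

Given a measurement $\{E_x\}$ on $R$, use the isometry $\sum_x\sqrt{E_x}\otimes\ket{x}_{T_2}\ket{x}_{T_3}$. Each of $T_2$ and $T_3$ is then a copy of the outcome $X$, so $q=2[S(AX)-S(BX)]$. Thus $D_A\le(J+s)/3$. By symmetry the same holds for $D_B$.
\end{IEEEproof}

\paragraph*{Remark} The supremum of $q/2$ is the expression that appears when one-way communication is replaced by a symmetric side channel~\cite{SSW}. By \eqref{eq:threeway}, our bound on $\Lambda_2$ also holds for this larger quantity.

\subsection{An Additive Bound on the Split Information}

The definition of $J$ involves any number of copies and systems $T,T'$ of any dimension. The next bound involves a single copy of $\rho$.

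\begin{theorem}\label{thm:split}
Let $\Pi$ be the projector onto the support of $\rho$. For every $1<p<\infty$,
\[
J\ \le\ S(A)+S(B)+\frac{2p\log\|\Pi^\ra\|_p+\log\big(\|\rho_A\|\,\|\rho_B\|\big)}{p-1}.
\]
\end{theorem}

\begin{IEEEproof}
The right side is additive under tensor powers of $\psi$. So it is enough to bound $I(A;T)+I(B;T')$ for one splitting $\chi_{ABTT'}$ of an arbitrary $\psi$. The plan is to approximate $\rho^{\otimes m}$ by an operator $\tau$ whose realignment has small trace norm and small operator norm, and then to test $\tau$ against $\Pi^{\otimes m}$.

Fix $\epsilon>0$. Take a Schmidt decomposition
\[
\chi^{\otimes m}=\sum_i\sqrt{\lambda_i}\,\ket{e_i}_{A^mT^m}\ket{f_i}_{B^mT'^m},
\]
and let $\mathcal I$ be the set of $i$ with $\lambda_i\ge\lambda\triangleq2^{-m(S(AT)+\epsilon)}$. Let $Q$ project onto the eigenvalues of $\rho_T^{\otimes m}$ that are at most $2^{-m(S(T)-\epsilon)}$, and define $Q'$ likewise for $T'$. Put
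\[
\phi=\sum_{i\in\mathcal I}\sqrt{\lambda_i}\;Q\ket{e_i}\otimes Q'\ket{f_i},\qquad
\tau=\Tr_{T^mT'^m}\ket\phi\bra\phi .
\]
By the law of large numbers, $\|\phi-\chi^{\otimes m}\|\to0$ as $m\to\infty$. Since $\Pi^{\otimes m}$ fixes $\chi^{\otimes m}$,
\begin{equation}\label{eq:test}
\Tr(\Pi^{\otimes m}\tau)\to1 .
\end{equation}

\emph{The operator norm of $\tau^\ra$.} The restriction to $\mathcal I$ can be carried out by a projector on $B^mT'^m$. So $\phi$ is obtained from $\chi^{\otimes m}$ by a contraction that does not act on $A^m$, and hence $\tau_{A^m}\le\rho_A^{\otimes m}$. In the same way, $\tau_{B^m}\le\rho_B^{\otimes m}$. For operators $X$ on $A^m$ and $Y$ on $B^m$,
\[
|\Tr\,\tau(X\otimes Y)|\le\|X^\dagger\phi\|\,\|Y\phi\|\le\sqrt{\|\tau_{A^m}\|\,\|\tau_{B^m}\|}\;\|X\|_2\|Y\|_2 .
\]
The maximum of the left side over $\|X\|_2=\|Y\|_2=1$ is $\|\tau^\ra\|$. Therefore
\begin{equation}\label{eq:op}
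\|\tau^\ra\|\le\big(\|\rho_A\|\,\|\rho_B\|\big)^{m/2}.
\end{equation}

\emph{The trace norm of $\tau^\ra$.} From here on, all indices range over $\mathcal I$. We have
\[
\tau=\sum_{i,j}\sqrt{\lambda_i\lambda_j}\;a_{ij}\otimes b_{ij},\qquad
a_{ij}=\Tr_{T^m}\big(Q\ket{e_i}\bra{e_j}Q\big),\qquad
b_{ij}=\Tr_{T'^m}\big(Q'\ket{f_i}\bra{f_j}Q'\big).
\]
The realignment of $a\otimes b$ has rank at most one and trace norm $\|a\|_2\|b\|_2$. By the triangle and Cauchy--Schwarz inequalities,
\[
\|\tau^\ra\|_1^2\le\Big(\sum_{i,j}\sqrt{\lambda_i\lambda_j}\,\|a_{ij}\|_2^2\Big)\Big(\sum_{i,j}\sqrt{\lambda_i\lambda_j}\,\|b_{ij}\|_2^2\Big).
\]
Let $t_i=\Tr_{A^m}(Q\ket{e_i}\bra{e_i}Q)$. If $Q\ket{e_i}$ is written as a matrix $E_i$ with rows indexed by $A^m$, then $a_{ij}=E_iE_j^\dagger$ and $t_i=(E_i^\dagger E_i)^{\mathsf T}$. Thus $\|a_{ij}\|_2^2=\Tr(t_it_j)$, and the first factor equals $\Tr\big[(\sum_i\sqrt{\lambda_i}\,t_i)^2\big]$. Now
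\[
0\le\sum_i\sqrt{\lambda_i}\,t_i\le\lambda^{-1/2}\sum_i\lambda_it_i\le\lambda^{-1/2}\,Q\rho_T^{\otimes m}Q ,
\]
and $Z\mapsto\Tr Z^2$ is increasing on positive semidefinite matrices. So the first factor is at most
\[
\lambda^{-1}\,2^{-m(S(T)-\epsilon)}=2^{m(S(A|T)+2\epsilon)}.
\]
Since $S(AT)=S(BT')$, the same argument bounds the second factor by $2^{m(S(B|T')+2\epsilon)}$. Hence
\begin{equation}\label{eq:nuc}
\|\tau^\ra\|_1\le2^{m(h/2+2\epsilon)},\qquad h\triangleq S(A|T)+S(B|T').
\end{equation}

\emph{Combining the estimates.} Realignment preserves inner products. So H\"older's inequality gives
\[
\Tr(\Pi^{\otimes m}\tau)\le\|\Pi^\ra\|_p^m\,\|\tau^\ra\|_{p/(p-1)}\le\|\Pi^\ra\|_p^m\,\|\tau^\ra\|_1^{1-1/p}\,\|\tau^\ra\|^{1/p}.
\]
Insert \eqref{eq:test}--\eqref{eq:nuc}, take logarithms and divide by $m$. Letting $m\to\infty$ and then $\epsilon\to0$, we obtain
\[
0\le\log\|\Pi^\ra\|_p+\Big(1-\frac1p\Big)\frac h2+\frac1{2p}\log\big(\|\rho_A\|\,\|\rho_B\|\big).
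\]
Since $h=S(A)+S(B)-I(A;T)-I(B;T')$, this is the required inequality.
\end{IEEEproof}

\section{The Uncommon Information of Random States}\label{sec:random}

In this section $\psi$ is uniformly distributed on the unit sphere of $\mathbb C^d\otimes\mathbb C^d\otimes\mathbb C^r$, with $d\ge2$ and $r\ge1$. The letter $C$ denotes absolute constants, which may change from one occurrence to the next. We need the following estimates, which are proved in the appendix.

\begin{lemma}\label{lem:random}
With probability at least $1-C/d$, both of the following hold.
\begin{enumerate}
\item[(a)] $\|\rho^\Gamma\|\le C\big/\big(d\sqrt{\min\{r,d^2\}}\big)$.
\item[(b)] If $2\le r\le d$, then $\|\rho_A\|\le C/d$ and $\|\rho_B\|\le C/d$, and $\|\Pi^\ra\|_p\le Cr/d$ for $p=4\log d/\log r$.
\end{enumerate}
\end{lemma}

\subsection{The Optimal Rate}

\begin{theorem}\label{thm:main}
For all $d$ and $r$, with probability at least $1-C/d$,
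\[
\log\min\{r,d^2\}-C\ \le\ \Upsilon(A;B)\ \le\ S(AB)\ \le\ \log\min\{r,d^2\}.
\]
At any rate below the left side, the fidelity of every exchange protocol is exponentially small in the number of copies.
\end{theorem}

\begin{IEEEproof}
The upper bounds are \eqref{eq:upper} and the fact that $\rho$ has rank at most $\min\{r,d^2\}$. For the lower bound, Lemma~\ref{lem:random}(a) and $S(A)+S(B)\le2\log d$ give $\Upsilon_\Gamma(\rho)\ge\log\min\{r,d^2\}-C$. Now apply Theorem~\ref{thm:converse}.
\end{IEEEproof}

\subsection{The Entropic Bounds Are Not Tight}

\begin{theorem}\label{thm:gap}
Let $2\le r\le d$, and put $\theta=4\log d/(4\log d-\log r)$, so that $1<\theta\le4/3$. With probability at least $1-C/d$,
\[
\Lambda_1\le\frac\theta2\log r+C,\qquad
\Lambda_2\le\frac{2\theta}3\log r+C,\qquad
\Upsilon(A;B)\ge\log r-C.
\]
\end{theorem}

\begin{IEEEproof}
The last inequality is part of Theorem~\ref{thm:main}. For the others, take $p=4\log d/\log r\ge4$ in Theorem~\ref{thm:split}, and use Lemma~\ref{lem:random}(b). This gives
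\begin{align*}
J&\le2\log d+\frac{2p(\log r-\log d)-2\log d}{p-1}+C\\
&=\frac{2p\log r-4\log d}{p-1}+C
=\frac p{p-1}\log r+C=\theta\log r+C .
\end{align*}
The bounds on $\|\rho_A\|$ and $\|\rho_B\|$ also place $S(A)$ and $S(B)$ in $[\log d-C,\log d]$. So $s\le C$, and Proposition~\ref{prop:connection} completes the proof.
\end{IEEEproof}

Since $2\theta/3\le8/9$, the gap is present throughout the range $r\le d$.

\begin{corollary}
There is a constant $r_0$ such that, whenever $r_0\le r\le d$, a random state satisfies
\[
\Upsilon(A;B)-\max\{\Lambda_1,\Lambda_2\}\ \ge\ \tfrac1{10}\log r
\]
with probability at least $1-C/d$. In particular, the uncommon information is not given by $\Lambda_1$, by $\Lambda_2$, or by their maximum.
\end{corollary}

\section{Conclusion}

We gave a single-letter strong converse for quantum state exchange. With it we showed that a typical state of two $d$-dimensional systems costs its full joint entropy to exchange, up to a constant. We also showed that the entropic lower bounds miss a constant fraction of this cost, even after regularization.

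A formula for the uncommon information of every state is still open. The bound $\Upsilon_\Gamma$ cannot be such a formula, since it is sensitive to a single large eigenvalue of $\rho^\Gamma$ and can be negative. It would be interesting to know whether a smoothed and regularized version of it is tight for separable operations. We also leave open whether the ratio $\Upsilon/\max\{\Lambda_1,\Lambda_2\}$ can be arbitrarily large.

\appendices
\section{Details Omitted from Section~\ref{sec:random}}

We call a matrix \emph{Gaussian} if its entries are independent standard complex Gaussians. We use one standard fact~\cite[Theorem 4.6.1]{Vershynin}. If $H$ is an $M\times N$ Gaussian matrix and $t\ge0$, then with probability at least $1-2e^{-t^2}$,
\begin{equation}\label{eq:gauss}
\big\|M^{-1}H^\dagger H-\id\big\|\le C\max\{\delta,\delta^2\},\qquad\delta=(\sqrt N+t)/\sqrt M .
\end{equation}
The cited theorem is for real matrices. Applying it to the real $M\times2N$ matrix $\sqrt2\,[\operatorname{Re}H\ \ \operatorname{Im}H]$ gives the complex case.

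In particular, a $d\times d$ Gaussian matrix $G$ has $\|G\|^2\le C(d+t^2)$ with probability at least $1-2e^{-t^2}$. Integrating this tail bound gives $\E\|G\|^{2k}\le(Cd)^k$ for $1\le k\le d$.

\begin{lemma}\label{lem:moment}
Let $U_1,\dots,U_r,V_1,\dots,V_r$ be independent $d\times d$ Gaussian matrices. Let $Y=\sum_iU_i\otimes V_i$ and $k=\lceil\log d\rceil$. Then
\[
\big(\E\|Y\|^{2k}\big)^{1/2k}\le C\sqrt r\,d .
\]
\end{lemma}

\begin{IEEEproof}
For $\mathbf i,\mathbf j\in\{1,\dots,r\}^k$, Wick's formula gives
\[
\mu(\mathbf i,\mathbf j)\triangleq\E\Tr\big(U_{i_1}^\dagger U_{j_1}\cdots U_{i_k}^\dagger U_{j_k}\big)
=\sum_{\pi\in S_k}w(\pi)\,\mathbf 1\big[j_l=i_{\pi(l)}\text{ for all }l\big].
\]
Here the weights $w(\pi)$ are nonnegative and depend only on $\pi$ and $d$. Taking all the indices equal shows that
\[
m_k\triangleq\sum_\pi w(\pi)=\E\Tr\big[(U_1^\dagger U_1)^k\big]\le d\,(Cd)^k .
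\]
Thus $0\le\mu(\mathbf i,\mathbf j)\le m_k$ and $\sum_{\mathbf i,\mathbf j}\mu(\mathbf i,\mathbf j)=r^km_k$. Since the $U_i$ and the $V_i$ are independent,
\[
\E\|Y\|^{2k}\le\E\Tr\big[(Y^\dagger Y)^k\big]=\sum_{\mathbf i,\mathbf j}\mu(\mathbf i,\mathbf j)^2\le r^km_k^2 .
\]
The claim follows because $d^{1/k}\le2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:random}]
We may assume that $d$ exceeds any fixed constant, since otherwise the probability bound is vacuous. Let $G=(G_1,\dots,G_r)$ be independent $d\times d$ Gaussian matrices. Put
\[
\psi_{abi}=(G_i)_{ab}/\sqrt N,\qquad N=\sum_i\|G_i\|_2^2 .
\]
Then $\psi$ is uniform on the sphere. By Chebyshev's inequality, $N\ge rd^2/2$ except with probability at most $4/d^2$.

For two families $U,V$ of $r$ matrices, define an operator on $A\otimes B$ by
\[
W(U,V)_{ab,a'b'}=\sum_i(U_i)_{ab}\,\overline{(V_i)_{a'b'}}.
\]
Let $W=W(G,G)$, so that $\rho=W/N$ and $\E W=r\id$. Let $G'$ be an independent copy of $G$. Then $U=(G+G')/\sqrt2$ and $V=(G-G')/\sqrt2$ are independent Gaussian families, and
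\[
W-r\id=\E_{G'}\big[W(G,G)-W(G',G')\big]=\E_{G'}\big[W(U,V)+W(V,U)\big].
\]
Now $W(U,V)^\ra=\sum_iU_i\otimes\overline{V_i}$, and $W(U,V)^\Gamma$ is $\sum_iU_i\otimes V_i^\dagger$ with its columns permuted. Both sums are distributed as the matrix $Y$ of Lemma~\ref{lem:moment}. By Jensen's inequality, the $2k$-th moments of $\|(W-r\id)^\Gamma\|$ and $\|(W-r\id)^\ra\|$ are therefore at most $(C\sqrt r\,d)^{2k}$. By Markov's inequality, except with probability at most $2\cdot4^{-k}\le2/d^2$,
\begin{equation}\label{eq:fluct}
\|(W-r\id)^\Gamma\|\le C\sqrt r\,d,\qquad\|(W-r\id)^\ra\|\le C\sqrt r\,d .
\end{equation}

\emph{Part (a).} Since $\id^\Gamma=\id$,
\[
\|\rho^\Gamma\|\le\frac{r+C\sqrt r\,d}{rd^2/2}\le\frac C{d\sqrt{\min\{r,d^2\}}}.
\]

\emph{Part (b).} Let $2\le r\le d$, and let $H$ be the $d^2\times r$ matrix whose $i$th column lists the entries of $G_i$. Apply \eqref{eq:gauss} with $t=\sqrt d$ to $H$ and to each $G_i$. Except with probability at most $2(d+1)e^{-d}$,
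\[
\max_i\|G_i\|^2\le Cd,\qquad\big\|d^{-2}H^\dagger H-\id\big\|\le C/\sqrt d .
\]
The first inequality gives $\|\rho_A\|=\|\sum_iG_iG_i^\dagger\|/N\le C/d$, and likewise $\|\rho_B\|\le C/d$. The second shows that $d^{-2}H^\dagger H$ has an inverse $\id+\Delta$ with $\|\Delta\|\le C/\sqrt d$.

Since $\Pi=H(H^\dagger H)^{-1}H^\dagger$ and $W=HH^\dagger$,
\[
d^2\,\Pi^\ra=r\,\id^\ra+Z,\qquad Z=(W-r\id)^\ra+\sum_{i,j}\Delta_{ij}\,G_i\otimes\overline{G_j}.
\]
The last sum is the product of the block row $(G_i\otimes\id)_i$, the matrix $\Delta\otimes\id$, and the block column $(\id\otimes\overline{G_j})_j$. Its norm is therefore at most
\[
r\,\|\Delta\|\max_i\|G_i\|^2\le Cr\sqrt d\le C\sqrt r\,d .
\]
Together with \eqref{eq:fluct}, this gives $\|Z\|\le C\sqrt r\,d$.

The matrix $\id^\ra$ has rank one and norm $d$. The matrix $Z$ has size $d^2\times d^2$, and $d^{2/p}=\sqrt r$ by the choice of $p$. Hence
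\[
\|\Pi^\ra\|_p\le\frac{rd+d^{2/p}\|Z\|}{d^2}\le\frac{Cr}d .
\]
The exceptional probabilities add up to at most $C/d$.
\end{IEEEproof}

\end{document}
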